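# Smaller proper sample compression schemes

Claude

*Autonomous unpublished manuscript*

## Abstract

Chernikov proved that every concept class of VC dimension $d$ has a proper labeled sample compression scheme of size $2^{O(d)}$; his proof gives $O(d^6 4^d)$. We prove the bound $O(d^3d^*)$, where $d^*$ is the dual VC dimension. This is $O(d^3 2^d)$ for every class, and it is polynomial in $d$ whenever $d^*$ is. Our scheme always uses only $O(d^2)$ bits of side information. We also obtain proper schemes of size $O(d\log\log|\mathcal C|)$ for every finite class $\mathcal C$, and of size $O(\ell+d\log\ell)$ for every class of Littlestone dimension $\ell$. Whether size polynomial in $d$ always suffices remains open.

## 1. Introduction

Let $\varnothing\ne\mathcal C\subseteq\{0,1\}^X$, where $X$ is any set. A *sample* is a restriction $a|_B$ with $a\in\mathcal C$ and $B\subseteq X$ finite. A function is *consistent* with this sample if it agrees with $a$ on $B$.

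A *$(k,b)$-scheme* [LW] consists of a set $I$ of at most $2^b$ tags and a reconstruction map $\rho$. For every sample $a|_B$ there must be $T\subseteq B$ with $|T|\le k$ and $i\in I$ such that $\rho(a|_T,i)\in\{0,1\}^X$ is consistent with $a|_B$. The *size* of the scheme is $k+b$. The scheme is *proper* if $\rho$ takes all its values in $\mathcal C$. These conventions agree with [Ch].

Throughout, the integer $d\ge2$ is an upper bound on the VC dimension of $\mathcal C$. The integer $d^*\ge1$ is an upper bound on its *dual VC dimension*, which is the VC dimension of the family of sets $\{c\in\mathcal C:c(x)=1\}$, $x\in X$. By Assouad's bound [As], one can always take $d^*<2^{d+1}$. All implied constants are absolute, and inside $O(\cdot)$ we read $\log t$ as $\log_2\max\{t,2\}$.

### Previous results

Without properness, Moran and Yehudayoff [MY] retain $O(dd^*)$ examples. The best general bound is the recent $O(d^2\log^2d)$ of Cai et al. [C+]. Both schemes reconstruct a majority vote, which need not belong to $\mathcal C$. For finite classes, Moran, Shpilka, Wigderson and Yehudayoff [MSWY] retain $O(d2^d\log\log|\mathcal C|)$ examples.

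For proper schemes, the only general bound is due to Chernikov [Ch], who answered a question of Ben-David et al. [B+]. His scheme retains $O(d^54^d)$ examples and uses $O(d^64^d)$ bits [Ch, proof of Lemma 3.12]. His argument takes unions of $2^d$ error sets, so its bound is exponential even when $d^*$ is small. He also announces, without proof, a proper bound of $O(\ell^2)$ for Littlestone dimension $\ell$.

### New results

**Theorem 1.** *The class $\mathcal C$ has a proper scheme retaining $O(d^3d^*)$ examples and using $O(d\log(dd^*))$ bits. In particular, it has a proper scheme retaining $O(d^32^d)$ examples and using $O(d^2)$ bits.*

Classes with a symmetric incidence matrix have equal primal and dual VC dimensions, so they have proper schemes of size $O(d^4)$. Examples are the neighborhoods in any graph and the balls of a fixed radius in any metric space.

The next theorem replaces side information by logarithmically many examples.

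**Theorem 2.** *If $\mathcal C$ has a proper $(k,b)$-scheme, then it has a proper $(k',b')$-scheme with*
$$
k'=k+2d\lceil\log_2(1+b/d)\rceil,\qquad b'=4d\log_2(2k'+1)+29d .
$$

In the two corollaries, $d=\max\{2,\operatorname{VC}(\mathcal C)\}$.

**Corollary 3.** *Every finite class has a proper scheme of size $O(d\log\log|\mathcal C|)$. In particular, every class on $X=\{0,1\}^n$ has a proper scheme of size $O(d\log(dn))$.*

This removes the factor $2^d$ from the bound of [MSWY]. When $\log\log|\mathcal C|=o(d\log^2d)$, it is also smaller than the improper bound of [C+].

**Corollary 4.** *Every class of Littlestone dimension $\ell\ge1$ has a proper scheme of size $O(\ell+d\log\ell)$, and hence of size $O(\ell\log\ell)$.*

**What is not proved.** Chernikov asks whether every class has a proper scheme of size polynomial in $d$. We do not settle this, and our worst-case bound is still exponential. The results above show that in any family of counterexamples, $d^*$, $\ell$ and $\log\log|\mathcal C|$ must all be superpolynomial in $d$ (or infinite).

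### Methods and credit

The proof of Theorem 1 keeps Chernikov's outline: a vote that may abstain, his correction lemma, and a descent through subclasses. We replace his descent in VC dimension by a descent in
$$
\max_{W\subseteq B}\Bigl(\ln(\text{number of patterns on }W)-|W|/20\Bigr).
$$
This potential is related to the cell entropy used in [C+]. It lets the vote use *most* patterns on $W$, where a shattering argument needs all of them. Unions of $2^d$ error sets are thus replaced by averages of error sets. By convexity, averages can be sparsified as cheaply as the single concepts in [MY].

The proof of Theorem 2 uses spanning trees with low crossing number, built by the reweighting method of Welzl and Chazelle–Welzl [CW]. As in [AMY], we combine this method with Haussler's packing bound. The idea of recursing on concepts that differ from a nearby concept at a sample point comes from [MSWY].

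## 2. Tools

For $Z\subseteq\mathcal C$ and finite $W\subseteq X$, let $N(Z,W)=|\{c|_W:c\in Z\}|$. Write $Z_{x,e}=\{c\in Z:c(x)=e\}$. The Sauer–Shelah lemma gives
$$
N(Z,W)\le\sum_{i\le d}\binom{|W|}{i}\le\min\bigl\{(|W|+1)^d,\ 40^d(1+1/40)^{|W|}\bigr\}.\tag{1}
$$

**Fact A (sampling; [Ta, LLS]).** There is an absolute integer $A$ with the following property. Let $\mathcal F$ be a family of subsets of a finite probability space, with VC dimension at most an integer $s\ge1$. Draw $As$ independent points. With probability at least $9/10$, the empirical frequency of every member of $\mathcal F$ is within $1/10$ of its probability.

**Fact B (packing; [Ha]).** Let $0<\varepsilon\le1$, and fix a finitely supported distribution on $X$. A subclass of $\mathcal C$ whose members pairwise disagree with probability greater than $\varepsilon$ has at most $e(d+1)(2e/\varepsilon)^d$ members.

Since $e(d+1)\le(2e)^d$ and $4e^2<30$, Fact B implies that
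$$
\text{among any }j\ge2\text{ concepts, two disagree with probability at most }30j^{-1/d}.\tag{2}
$$

A *partial labeling* is a map $X\to\{0,1,*\}$.

**Fact C (correction; [Ch, Lemma 3.2 and Section 3.5]).** There are a set $\widehat X\supseteq X$ and an extension of every partial labeling to $\widehat X$, denoted by the same letter, with the following properties.

1. For every $y\in\widehat X$ and finitely many partial labelings $f_1,\dots,f_n$, some $x\in X$ satisfies $f_i(x)=f_i(y)$ for all $i$.
2. To every partial labeling $h$ and every $T\subseteq X$ with $|T|\le4$ one can assign lists $R_h(T)\subseteq\mathcal C$ and $P_h(T)\subseteq\widehat X$, each of length at most $2^{O(d)}$, so that the following holds. If $a\in\mathcal C$, $B\subseteq X$ is finite and $h|_B=a|_B$, then there is $T\subseteq B$ with $|T|\le4$ such that either
   - some $c\in R_h(T)$ is consistent with $a|_B$, or
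   - some $y\in P_h(T)$ satisfies $h(y)=1-a(y)$.

For finite $X$ one takes $\widehat X=X$. In general, $\widehat X$ is an elementary extension of $X$ with all subsets named, which gives property 1. By property 1, the extended concepts still have VC dimension at most $d$ and dual VC dimension at most $d^*$.

**Transcripts.** It is convenient to send ordered messages. A *transcript* consists of $K$ slots, each blank or holding a point of $B$, together with $s$ bits. Suppose that every sample has a transcript from which a fixed decoder obtains a consistent member of $\mathcal C$. Then $\mathcal C$ has a proper
$$
\bigl(K,\ K\log_2(K+1)+s\bigr)\text{-scheme}.\tag{3}
$$
To see this, fix a linear order on $X$ and retain the points that occur in the slots. For each slot, the tag records either a blank or the position of its point in the retained set. Here and below, malformed messages are decoded to a fixed member of $\mathcal C$.

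## 3. Proof of Theorem 2

**Lemma 5.** *Let $Z\subseteq\mathcal C$ have finite size $m\ge2^{14d}$. There is a rooted tree with vertex set $Z$ and parent map $\pi$ such that, for every $x\in X$, the set*
$$
Z[x]=\{c\in Z\setminus\{\mathrm{root}\}:c(x)\ne\pi(c)(x)\}
$$
*has at most $m^{1-1/(2d)}$ members.*

*Proof.* Identify points of $X$ on which every member of $Z$ takes equal values. By Assouad's bound and the Sauer–Shelah lemma for the dual class, the number of remaining points is $n\le(m+1)^{2^{d+1}}$. Give each of them weight $1$.

Suppose $j\ge2$ concepts remain. Apply (2) to the normalized weights, obtaining a pair $c,c'$. Set $\pi(c)=c'$, delete $c$, and double the weight of every point where $c$ and $c'$ differ. Repeat until one concept remains, and make it the root.

The step with $j$ concepts multiplies the total weight by at most $1+30j^{-1/d}$. Since $d\ge2$, we have $\sum_{j\le m}j^{-1/d}\le2m^{1-1/d}$. The final weight of $x$ is $2^{|Z[x]|}$, so
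$$
2^{|Z[x]|}\le n\exp(60m^{1-1/d}).
$$
Therefore
$$
|Z[x]|\le2^{d+1}\log_2(m+1)+87m^{1-1/d}.
$$
The assumption $m\ge2^{14d}$ gives $2^{d+1}\le m^{1/7}$ and $\log_2(m+1)\le m^{1/4}$. The first term is thus at most $m^{1/2}\le m^{1-1/d}$. Finally, $88<128\le m^{1/(2d)}$. ∎

Fix such a tree for every finite $Z\subseteq\mathcal C$ with $|Z|\ge2^{14d}$, and put $Z[\mathrm{blank}]=\{\mathrm{root}\}$. For smaller $Z$, put $Z[\xi]=Z$ for every $\xi\in X\cup\{\mathrm{blank}\}$.

**Lemma 6.** *If a finite $Z\subseteq\mathcal C$ contains a concept consistent with $a|_B$, then so does $Z[\xi]$ for some $\xi\in B\cup\{\mathrm{blank}\}$.*

*Proof.* If $|Z|<2^{14d}$ or the root is consistent, take a blank. Otherwise, follow the path from a consistent concept to the root. It contains a consistent concept $c$ whose parent is inconsistent. Choose $x\in B$ with $\pi(c)(x)\ne a(x)=c(x)$. Then $c\in Z[x]$. ∎

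*Proof of Theorem 2.* We first show that a proper $(k,b)$-scheme yields a proper scheme with parameters
$$
\Bigl(k+2d,\ \ \frac b2+14d+2d\log_2\bigl(2(k+2d)+1\bigr)\Bigr).\tag{4}
$$

Given a sample $a|_B$, let $T$ be the set retained by the original scheme, and put
$$
Z_0=\{\rho(a|_T,i):i\in I\}.
$$
This set has at most $2^b$ members and contains a consistent concept. It is a subclass of $\mathcal C$ because the scheme is proper.

Apply Lemma 6 repeatedly to choose $\xi_1,\dots,\xi_{2d}\in B\cup\{\mathrm{blank}\}$ such that each $Z_j=Z_{j-1}[\xi_j]$ contains a consistent concept. By Lemma 5,
$$
\log_2|Z_{2d}|\le\max\Bigl\{14d,\ b\bigl(1-\tfrac1{2d}\bigr)^{2d}\Bigr\}\le14d+\frac b2 .
$$

Retain $T$ and all nonblank $\xi_j$. For each $j$, the new tag records either a blank, or the position of $\xi_j$ in the retained set together with whether $\xi_j\in T$. This gives at most $2(k+2d)+1$ possibilities for each $j$. The tag also records the position of a consistent concept in $Z_{2d}$, in a fixed linear order on $\mathcal C$.

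The decoder recovers $a|_T$ and the $\xi_j$, computes $Z_0,\dots,Z_{2d}$, and returns the indicated concept. This proves (4).

Now apply (4) a total of $n=\lceil\log_2(1+b/d)\rceil$ times. The final scheme retains at most $k'$ examples. Put $\beta=14d+2d\log_2(2k'+1)$. Each application halves the number of bits and then adds at most $\beta$. The final number of bits is therefore at most $b/2^n+2\beta\le d+2\beta=b'$. ∎

## 4. Proof of Theorem 1

### 4.1 The vote

Put $w=160d+2$ and $u=Ad^*$. A *batch* is a sequence $\mathbf W=(W_1,\dots,W_u)$ of subsets of $X$, each of size at most $w$. For a nonempty $Z\subseteq\mathcal C$, a batch $\mathbf W$, a point $x\in X$ and a label $t\in\{0,1\}$, define
$$
s(x,t)=\frac1u\sum_{i=1}^u\frac{N(Z_{x,t},W_i)}{N(Z,W_i)}.
$$
This is the average fraction of patterns that remain possible when $x$ receives the label $t$.

Define a partial labeling $h_{Z,\mathbf W}$ as follows. If exactly one label $t$ satisfies $s(x,t)\ge3/5$, set $h_{Z,\mathbf W}(x)=t$. Otherwise set $h_{Z,\mathbf W}(x)=*$. This labeling depends only on $Z$ and $\mathbf W$.

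For the rest of this section, fix $a\in\mathcal C$ and a finite nonempty $B\subseteq X$; the empty sample is trivial. Let
$$
R(Z)=\bigcup_{\mathbf W,T}R_{h_{Z,\mathbf W}}(T),\qquad
Y(Z)=B\cup\bigcup_{\mathbf W,T}P_{h_{Z,\mathbf W}}(T).
$$
The unions range over all batches of subsets of $B$ and all $T\subseteq B$ with $|T|\le4$. Both sets are finite.

A decoder who knows $Z$ can be told any member of $R(Z)$ or $Y(Z)$ using
$$
uw+4\text{ slots and }O(d)\text{ bits}.\tag{5}
$$
We send either a point of $B$, or $\mathbf W$, $T$ and a position in the corresponding list.

### 4.2 The potential

For nonempty $Z\subseteq\mathcal C$ and $W\subseteq B$, put
$$
\psi_Z(W)=\ln N(Z,W)-\frac{|W|}{20},\qquad \Psi(Z)=\max_{W\subseteq B}\psi_Z(W).
$$
By (1), $\psi_Z(W)\le4d-|W|/40$. Since $\psi_Z(\varnothing)=0$,
$$
0\le\Psi(Z)\le4d.\tag{6}
$$

Call $W\subseteq B$ *good for $Z$* if $\psi_Z(W)\ge\Psi(Z)-1/20$. A good set satisfies $-1/20\le4d-|W|/40$, so $|W|\le w$.

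For good $W$ and $x\in B$, we have $\psi_Z(W\cup\{x\})\le\Psi(Z)\le\psi_Z(W)+1/20$. Hence
$$
\frac{N(Z_{x,0},W)+N(Z_{x,1},W)}{N(Z,W)}
=\frac{N(Z,W\cup\{x\})}{N(Z,W)}\le e^{1/10}<\frac65.\tag{7}
$$

### 4.3 Reconstruction or descent

For $F\subseteq\widehat X$, write $Z_F=\{c\in Z:c|_F=a|_F\}$.

**Lemma 7.** *Let $a\in Z\subseteq\mathcal C$. At least one of the following holds.*

1. *The set $R(Z)$ contains a concept consistent with $a|_B$.*
2. *There is $F\subseteq Y(Z)$ with $|F|\le Ad$ and $\Psi(Z_F)\le\Psi(Z)-1/20$.*

*Proof.* Put $Y=Y(Z)$. We define a zero-sum game whose columns are the points of $Y$. A row is a pair $(W,G)$, where $W$ is good for $Z$ and $G\subseteq Z$ contains exactly one concept for each pattern of $Z$ on $W$. Thus $|G|=N(Z,W)$. The row player pays
$$
M((W,G),y)=\frac{|\{c\in G:c(y)\ne a(y)\}|}{|G|}.
$$
There are only finitely many distinct payoff vectors, and we keep one row for each. Let $v$ be the value of the game given by the minimax theorem.

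**Case 1: $v\le1/5$.** Choose a distribution on rows whose expected payment is at most $1/5$ in every column. Draw $u$ independent rows $(W_i,G_i)$, and then draw $c_i$ uniformly from $G_i$, independently for each $i$.

The concepts $c_1,\dots,c_u$ are independent and identically distributed, and $\Pr[c_i(y)\ne a(y)]\le1/5$ for every $y\in Y$. Put
$$
D=\max_{y\in Y}\frac1u\bigl|\{i:c_i(y)\ne a(y)\}\bigr|.
$$
Apply Fact A to the dual family $\{c:c(y)=1\}$, $y\in Y$. A set and its complement have the same sampling error, so $D\le3/10$ with probability at least $9/10$. Since $D\le1$ always, $\mathbb E D\le2/5$.

Now condition on the rows. A maximum of expectations is at most the expectation of the maximum, so
$$
\max_{y\in Y}\frac1u\sum_{i=1}^uM((W_i,G_i),y)\le\mathbb E[D\mid\text{rows}].
$$
We can therefore fix rows such that
$$
\frac1u\sum_{i=1}^uM((W_i,G_i),y)\le\frac25\qquad\text{for all }y\in Y.\tag{8}
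$$
The sets $W_i$ are good, so $\mathbf W=(W_1,\dots,W_u)$ is a batch of subsets of $B$. Let $h=h_{Z,\mathbf W}$.

Take $y\in Y$. By Fact C(1), there is $x\in X$ at which $a$, $h$ and all concepts in $G_1\cup\dots\cup G_u$ take the same values as at $y$. If $y\in B$, take $x=y$.

The members of $G_i$ that agree with $a$ at $x$ belong to $Z_{x,a(x)}$ and have distinct patterns on $W_i$. Thus
$$
\frac{N(Z_{x,a(x)},W_i)}{N(Z,W_i)}\ge1-M((W_i,G_i),y).
$$
By (8), $s(x,a(x))\ge3/5$. Consequently
$$
h(y)\in\{a(y),*\}\qquad\text{for all }y\in Y.\tag{9}
$$
For $x\in B$, averaging (7) gives $s(x,0)+s(x,1)<6/5$. So $a(x)$ is the only label that reaches $3/5$, and $h|_B=a|_B$.

Apply Fact C(2) to $h$. For every $T\subseteq B$ with $|T|\le4$, the list $P_h(T)$ is contained in $Y$, so (9) rules out the second alternative of that fact. Hence some $R_h(T)\subseteq R(Z)$ contains a consistent concept. This is conclusion 1.

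**Case 2: $v>1/5$.** There is a distribution $p$ on $Y$ against which every row has expected payment greater than $1/5$. The error sets
$$
E_c=\{y\in Y:c(y)\ne a(y)\},\qquad c\in Z,
$$
form a family of VC dimension at most $d$. By Fact A, there is $F\subseteq Y$ with $|F|\le Ad$ such that $p(E_c)\le1/10$ whenever $E_c\cap F=\varnothing$. In other words, $p(E_c)\le1/10$ for all $c\in Z_F$. The class $Z_F$ is nonempty because it contains $a$.

Let $W$ be good for $Z$, and put $\theta=N(Z_F,W)/N(Z,W)$. Form a row $(W,G)$ by choosing the representative of each pattern from $Z_F$ whenever possible. Then
$$
\frac15<\frac1{|G|}\sum_{c\in G}p(E_c)\le\frac\theta{10}+(1-\theta).
$$
Thus $\theta<8/9<e^{-1/20}$, and
$$
\psi_{Z_F}(W)=\psi_Z(W)+\ln\theta<\Psi(Z)-\frac1{20}.
$$
If $W\subseteq B$ is not good for $Z$, then $\psi_{Z_F}(W)\le\psi_Z(W)<\Psi(Z)-1/20$ by definition. Taking the maximum over $W$ gives conclusion 2. ∎

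### 4.4 The scheme

Start with $Z=\mathcal C$. While conclusion 1 of Lemma 7 fails, choose $F$ as in conclusion 2. Send each $y\in F$ as in (5), together with the bit $a(y)$, and replace $Z$ by $Z_F$. By induction, $a\in Z$ and the decoder knows $Z$ at every stage.

By (6), there are at most $80d$ replacements. When conclusion 1 holds, send a consistent member of $R(Z)$ as in (5). The decoder returns this concept, which belongs to $\mathcal C$.

At most $80Ad^2+1$ objects are sent. After padding and marking the ends of stages, the transcript has
$$
K=(80Ad^2+1)(uw+4)=O(d^3d^*)
$$
slots and $O(d^3)$ bits. By (3), $\mathcal C$ has a proper $(K,O(K\log K))$-scheme.

Theorem 2 turns this into a proper scheme with $K+O(d\log K)=O(d^3d^*)$ examples and $O(d\log K)=O(d\log(dd^*))$ bits. Taking $d^*<2^{d+1}$ gives the second assertion of Theorem 1. ∎

## 5. Proofs of the corollaries

*Proof of Corollary 3.* Naming a consistent concept is a proper $(0,\log_2|\mathcal C|)$-scheme. Theorem 2 gives a proper scheme with
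$$
k'=2d\Bigl\lceil\log_2\Bigl(1+\frac{\log_2|\mathcal C|}{d}\Bigr)\Bigr\rceil
$$
examples and $O(d\log k')$ bits. Since $d\le\max\{2,\log_2|\mathcal C|\}$, both quantities are $O(d\log\log|\mathcal C|)$. If $X=\{0,1\}^n$, then (1) gives $\log_2|\mathcal C|\le d(n+1)$. ∎

For Corollary 4, recall that the Littlestone dimension $\operatorname{Ldim}(Z)$ is the largest depth of a complete binary tree, with internal nodes labeled by points of $X$, all of whose branches are realized by members of $Z$. Put $\operatorname{Ldim}(\varnothing)=-1$.

For nonempty $Z$ of finite Littlestone dimension, at most one of $Z_{x,0}$ and $Z_{x,1}$ has the same dimension as $Z$. Hence there is a function $h_Z:X\to\{0,1\}$, Littlestone's standard optimal predictor [Li], such that
$$
\operatorname{Ldim}(Z_{x,\,1-h_Z(x)})<\operatorname{Ldim}(Z)\qquad\text{for all }x\in X.\tag{10}
$$

*Proof of Corollary 4.* Inequality (10) also holds at every $y\in\widehat X$. Otherwise, finitely many members of $Z_{y,1-h_Z(y)}$ would realize all branches of a tree of depth $\operatorname{Ldim}(Z)$. Applying Fact C(1) to these concepts and $h_Z$ would give $x\in X$ violating (10).

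Given $a|_B$, start with $Z=\mathcal C$ and repeat the following step.

- If $h_Z$ disagrees with $a$ at some $y\in B$, send $y$.
- Otherwise, use Fact C(2) to send either a consistent concept, in which case we stop, or a point $y\in\widehat X$ with $h_Z(y)\ne a(y)$.

Whenever a point $y$ is sent, encoder and decoder replace $Z$ by $Z_{y,1-h_Z(y)}$. This class contains $a$ and has smaller Littlestone dimension. So there are at most $\ell+1$ steps, each using at most four slots and $O(d)$ bits.

By (3), we obtain a proper $\bigl(4\ell+4,\ O(\ell(d+\log\ell))\bigr)$-scheme. Since $d\le\max\{2,\ell\}$, Theorem 2 turns it into a proper scheme of size $O(\ell+d\log\ell)$. ∎
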